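\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb{E}}
\newcommand\CC{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\DD{\mathbb{D}}
\newcommand\Hc{\overline{\mathbb{H}}{}^+(B)}
\newcommand\cM{\mathcal{M}}
\newcommand\cK{\mathcal{K}}
\newcommand\cN{\mathcal{N}}
\newcommand\cL{\mathcal{L}}
\newcommand\cW{\mathcal{W}}
\newcommand\wt{\widetilde}
\newcommand\ee{\varepsilon}
\newcommand\ip[2]{\langle #1,#2\rangle}

\title[Subordination for operator-valued free products]{Operator-valued free multiplicative convolution without invertibility or boundedness: subordination and the optimal speed of the iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belinschi, Speicher, Treilhard and Vargas obtained the subordination function for a product of bounded free operator-valued random variables as the limit of an iteration, assuming invertibility or a finite-dimensional algebra of scalars. We remove these assumptions. For bounded $x\ge0$ and $y=y^*$, free over any $C^*$-algebra, the iteration converges in norm and yields the Cauchy transform of $x^{1/2}yx^{1/2}$ on the whole operator half-plane. We give an explicit geometric rate of convergence and show that it is optimal. In a tracial von Neumann algebra we also remove boundedness, with no moment condition and no restriction on the scalars: an averaged form of the iteration converges in measure from every starting point, and averaging is needed only in degenerate cases. An example shows that the finiteness of the trace is essential.
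\end{abstract}

\maketitle

\section{Introduction}

Many random matrix models with a block structure or a variance profile are described, in the large size limit, by operators which are free with amalgamation over an algebra $B$. To find the eigenvalue distribution of such a model one has to compute an operator-valued free convolution. Closed formulas are seldom available. The practical method is analytic subordination, together with an iteration that produces the subordination function. One would therefore like to know for which variables this iteration converges, and how fast.

Subordination for products is due to Biane \cite{Bi} when $B=\CC$, and to Voiculescu \cite{V00,V02} in the tracial operator-valued setting. Belinschi and Bercovici \cite{BB07} found the scalar subordination functions as attracting fixed points. The operator-valued form of this description is the main result of Belinschi, Speicher, Treilhard and Vargas \cite[Theorem 2.2]{BSTV}. They consider free elements $x>0$ and $y=y^*$ of a von Neumann algebra, with $\EE[y]$ invertible, and the map
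\[
g_b(w)=b\,h_x(h_y(w)b),\qquad \Im(bx)>0 .
\]
They show that its iterates converge weakly to a G\^ateaux holomorphic function $\omega_2$ with $\eta_y\circ\omega_2=\eta_{xy}$. (The transforms $h$ and $\eta$ are recalled in Section \ref{transforms}.) The invertibility assumptions are dropped in \cite[Proposition 2.6]{BSTV} when $\dim B<\infty$.

These restrictions are met in simple situations. The problem behind \cite{BSTV} is the distribution of $a_1y_1a_1^*+a_2y_2a_2^*$, which is the upper left entry of
\[
aya^*,\qquad a=\begin{pmatrix}a_1&a_2\\0&0\end{pmatrix},\quad y=\begin{pmatrix}y_1&0\\0&y_2\end{pmatrix}.
\]
Here $x=a^*a$ is never invertible. A variance profile makes $B$ infinite-dimensional, and heavy tails make $x$ and $y$ unbounded. Moreover, the domain $\{\Im(bx)>0\}$ depends on $x$, and it is empty when $x$ is not invertible.

Let us describe the later work closest to ours. For $B=\CC$, Arizmendi, Hasebe and Kitagawa \cite{AHK} proved subordination for arbitrary unbounded $x\ge0$ and $y=y^*$, and Lehner and Szpojankowski \cite{LS} studied subordination for $X+f(X)Yf^*(X)$. For general $B$ more is known about sums than about products. The bounded additive theory is in \cite{BMS}, and its form for conditional expectations without a trace is in \cite{BB22}. For unbounded summands, the existence of subordination functions in the tracial case goes back to \cite{V00,V02}; see \cite[Section 3]{BBL} and also \cite{Wi}. They are constructed as fixed points in \cite[Section 3]{BYZ} when $\dim B<\infty$, or when one summand is bounded and a further condition holds. As for speed, an a priori bound for the related semicircular iteration of \cite{HRS} is given in \cite[Appendix B]{HMS}, where it is noted that the observed convergence is typically much faster.

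We prove two theorems. Both concern the resolvent $(d-aya^*)^{-1}$, where $\Im d<0$ and $\{a,d\}$ is free from $y=y^*$. The choice $a=1$, $d=(bx)^{-1}$ is the setting of \cite{BSTV}. The choice $a=x^{1/2}$, $d=b^{-1}$ gives the selfadjoint product on a full half-plane, and $a=1$, $d=b^{-1}-x$ gives the sum.

Theorem \ref{main} treats bounded variables over an arbitrary $C^*$-algebra, with no invertibility assumption on $a$ or $\EE[y]$. The iteration converges in norm. If $\Im d\le-\delta$ and the spectrum of $aya^*$ lies in an interval of length $2L$, the error after $n$ steps is $O(r^{-2n})$, with an explicit constant, for every $r>1$ such that
\[
r<\delta/L+\sqrt{1+\delta^2/L^2}.
\]
This threshold is optimal. For scalar $d$ we obtain a finer rate, also attained, in terms of the Green function of the spectrum. Theorem \ref{unb} treats arbitrary operators affiliated with a tracial von Neumann algebra, over an arbitrary von Neumann subalgebra $B$.

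The proofs use neither the $S$-transform nor the Earle--Hamilton theorem. We attach a centered element to each step of the iteration and expand the resolvent in alternating products of these elements. Expansions in centered resolvents go back to Haagerup \cite{Ha}; see also \cite{Le,Dy}, and \cite{Len} for operator models of subordination. Here the expansion is made along an arbitrary orbit, and the work consists in controlling its remainder. In the bounded case we adapt the exponential weights of Combes and Thomas \cite{CT} and the polynomial approximation argument of Demko, Moss and Smith \cite{DMS}. In the unbounded case the remainder is a fixed affiliated operator applied to a weakly null sequence in $L^2$. The device of averaging the iteration is taken from \cite{HRS}.

Section 2 deals with bounded variables and Section 3 with unbounded ones. Section 4 discusses the cost of the algorithm and contains the examples which show that the statements are sharp.

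\section{Multiplication of bounded free random variables}

In this section $\cM$ is a unital $C^*$-algebra, $B$ is a unital $C^*$-subalgebra, and $\EE\colon\cM\to B$ is a conditional expectation, not necessarily faithful. We fix $C^*$-subalgebras $A_1,A_2\supseteq B$ and put $A_j^\circ=A_j\cap\ker\EE$. A \emph{reduced word} is a product $m_1\cdots m_l$, $l\ge1$, whose letters come alternately from $A_1^\circ$ and $A_2^\circ$. Its \emph{pattern} is the corresponding sequence of indices. We assume that $A_1$ and $A_2$ are \emph{free over} $B$, that is, $\EE$ vanishes on reduced words.

We recall some standard consequences. If $w,w'$ have different patterns, then $\EE[w^*w']=0$. For words of the same pattern and $b\in B$,
\begin{equation}\label{nest}
\EE[m_l^*\cdots m_1^*\,b\,m_1'\cdots m_l']=\EE\bigl[m_l^*\cdots\EE[m_2^*\,\EE[m_1^*bm_1']\,m_2']\cdots m_l'\bigr],
\end{equation}
and this remains true if the last letters $m_l,m_l'$ are not centered. If $m,m'\in A_j$ and the reduced word $w$ has a letter from the other algebra, then $\EE[mwm']=0$.

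Let $\cW_0=A_1$, and for $k\ge1$ let $\cW_k$ be the span of the reduced words with exactly $k$ letters from $A_2^\circ$. These spaces are mutually orthogonal with respect to $\EE$, and, with $\cW_{-1}=0$,
\begin{equation}\label{tri}
A_1\cW_k\subseteq\cW_k,\qquad A_2\cW_k\subseteq\cW_{k-1}+\cW_k+\cW_{k+1}.
\end{equation}
The seminorm $\|u\|_\EE=\|\EE[u^*u]\|^{1/2}$ satisfies $\|\EE[u^*mv]\|\le\|u\|_\EE\|m\|\|v\|_\EE$.

\subsection{Analytic transforms}\label{transforms}

We write $m>0$ if $m$ is positive and invertible, and we set $\HH^+(B)=\{b\in B\colon\Im b>0\}$ and $\Hc=\{b\in B\colon\Im b\ge0\}$. For $X\in\cM$ and $c\in B$ let
\[
h_X(c)=\EE\bigl[X(1-cX)^{-1}\bigr]\,\EE\bigl[(1-cX)^{-1}\bigr]^{-1},\qquad
\eta_X(c)=c\,h_X(c)=1-\EE\bigl[(1-cX)^{-1}\bigr]^{-1},
\]
whenever the inverses exist. These are the transforms of \cite{BSTV}, written so that $c$ need not be invertible. They are holomorphic on the open set of pairs $(X,c)$ where they are defined, and $h_{bx}(c)=b\,h_x(cb)$.

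If $\omega=h_X(c)$, we call $\alpha=X(1-cX)^{-1}(1-c\omega)-\omega$ the \emph{letter} of the pair $(X,c)$.

\begin{lemma}\label{letter}
Let $\omega=h_X(c)$, let $\alpha$ be the letter of $(X,c)$, and put $v=1+c\alpha$. Then $\EE[\alpha]=0$ and
\begin{equation}\label{basic}
Xv=\omega+\alpha,\qquad \Im\omega=\EE[\alpha^*(\Im c)\alpha]+\EE[v^*(\Im X)v].
\end{equation}
If $h_X(c')$ and $h_{-X^*}(-c^*)$ are also defined, with letters $\alpha'$ and $\check\alpha$, then
\begin{equation}\label{diff}
h_{-X^*}(-c^*)=-h_X(c)^*,\qquad h_X(c)-h_X(c')=-\EE[\check\alpha^*(c-c')\alpha'].
\end{equation}
\end{lemma}

\begin{proof}
Since $1-c\omega=\EE[(1-cX)^{-1}]^{-1}$, we have $\EE[\alpha]=0$. Also $v=(1-cX)^{-1}(1-c\omega)$, so $Xv=\omega+\alpha$. Hence $\EE[v^*Xv]=\omega+\EE[\alpha^*c^*\alpha]$, and taking imaginary parts proves \eqref{basic}.

Let $\check\omega=h_{-X^*}(-c^*)$. By \eqref{basic}, $(1-\check\alpha^*c)X=-\check\omega^*-\check\alpha^*$. Computing $\EE[(1-\check\alpha^*c)X(1+c'\alpha')]$ in two ways gives
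\[
-\check\omega^*-\EE[\check\alpha^*c'\alpha']=h_X(c')-\EE[\check\alpha^*c\alpha'].
\]
The case $c'=c$ is the first formula in \eqref{diff}, and the second then follows.
\end{proof}

For $\lambda>0$ let $\DD_\lambda=\{X\in\cM\colon\Im X\ge\lambda X^*X\}$. This is the closed ball with center $i/(2\lambda)$ and radius $1/(2\lambda)$. Every element of $\HH^+(B)$ lies in some $\DD_\lambda$.

\begin{lemma}\label{ball}
Let $X\in\DD_\lambda$.
\begin{enumerate}
\item If $Y\in\cM$ and $\Im Y\ge0$, then $1-XY$ and $1-YX$ are invertible.
\item $h_X$ is defined on $\Hc$, maps it into $\DD_\lambda$, and is $\lambda^{-2}$-Lipschitz there.
\item If $y=y^*$, then $h_y$ is defined on $\DD_\lambda\cap B$ and maps it into $\Hc$.
\end{enumerate}
\end{lemma}

\begin{proof}
A limit of invertible elements with bounded inverses is invertible. For the existence of the inverses it therefore suffices to bound them uniformly at interior points of the ball. An interior point $X$ is invertible, with $\Im X^{-1}\le-\lambda$. Then $N=(X^{-1}-Y)^{-1}$ exists, $\|N\|\le1/\lambda$ and $\Im N>0$. The inverses in (1) are $1+NY$ and $1+YN$, which proves (1).

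For (2), take $Y=c\in\Hc$ and $G=\EE[N]$, so that $\Im G>0$. From $\Im N\ge N^*(\lambda+\Im c)N$ and the Schwarz inequality we get $\Im G\ge G^*(\lambda+\Im c)G$, that is, $\Im(G^{-1}+c)\le-\lambda$. Thus $\omega=(G^{-1}+c)^{-1}\in\DD_\lambda$. The element $\EE[(1-cX)^{-1}]=1+cG$ has the uniformly bounded inverse $1-c\omega$, and $h_X(c)=\omega$. For any $X\in\DD_\lambda$, \eqref{basic} now gives $\Im\omega\ge\lambda\EE[(Xv)^*Xv]\ge\lambda\EE[\alpha^*\alpha]$, so $\|\alpha\|_\EE\le1/\lambda$. As $-X^*\in\DD_\lambda$, the Lipschitz bound follows from \eqref{diff}.

For (3), let $\omega\in B$ be interior to $\DD_\lambda$. Then $\EE[(1-\omega y)^{-1}]=\EE[(\omega^{-1}-y)^{-1}]\omega^{-1}$ is invertible. Let $c=h_y(\omega)$, with letter $\beta$. By \eqref{basic}, $c-\EE[y]=\EE[y\omega\beta]$ and $\Im c\ge\lambda\EE[(\omega\beta)^*\omega\beta]\ge0$. Hence
\[
\|c-\EE[y]\|^2\le\lambda^{-1}\|y\|^2\|\Im c\|\le\lambda^{-1}\|y\|^2\|c-\EE[y]\|.
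\]
So $\EE[(1-\omega y)^{-1}]^{-1}=1-\omega c$ is uniformly bounded, as required.
\end{proof}

\subsection{The subordination function and the speed of the iteration}

For a compact set $K\subset\mathbb R$ and $\zeta\notin\mathbb R$, put
\[
\gamma_K(\zeta)=\lim_{N\to\infty}\Bigl(\inf\bigl\{\max_K|Q|\colon Q\in\CC[t],\ \deg Q\le N,\ Q(\zeta)=1\bigr\}\Bigr)^{1/N}.
\]
The limit exists by submultiplicativity. Classically, $-\log\gamma_K$ is the Green function of $\CC\setminus K$ with pole at infinity, but we shall only use the definition.

\begin{theorem}\label{main}
Let $a,d\in A_1$ with $a\ne0$ and $\Im d\le-\delta<0$, and let $y=y^*\in A_2$. Put
\[
X=a^*d^{-1}a,\qquad T=aya^*,\qquad g=h_y\circ h_X,
\]
and suppose that the spectrum $K$ of $T$ lies in an interval of length $2L$.
\begin{enumerate}
\item The map $g$ sends $\Hc$ into itself. If $r>1$ and $\delta_r:=\delta-\frac L2(r-r^{-1})>0$, then for all $c,c'\in\Hc$ and $n\ge1$,
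\begin{equation}\label{rate}
\|g^{\circ n}(c)-g^{\circ n}(c')\|\le\Bigl(\frac{\|a\|^2\|y\|}{\delta_r}\Bigr)^2r^{2-2n}\,\|c-c'\|.
\end{equation}
In particular, $g$ has a unique fixed point $\Omega\in\Hc$, and every orbit converges to it in norm.
\item With $\omega=h_X(\Omega)$,
\begin{align}
\EE\bigl[m(d-aya^*)^{-1}m'\bigr]&=\EE\bigl[m(d-a\Omega a^*)^{-1}m'\bigr],&&m,m'\in A_1,\label{sub1}\\
\EE\bigl[m(1-Xy)^{-1}m'\bigr]&=\EE\bigl[m(1-\omega y)^{-1}m'\bigr],&&m,m'\in A_2.\label{sub2}
\end{align}
\item If $d=\zeta$ is a scalar, then for every $c\in\Hc$,
\[
\limsup_{n\to\infty}\|g^{\circ n}(c)-\Omega\|^{1/n}\le\gamma_K(\zeta)^2.
\]
\end{enumerate}
\end{theorem}

The exponential rates in (1) and (3) cannot be improved, even for $B=\CC$; see Section \ref{sharp}. We prepare the proof with an identity and a lemma.

Since $\Im X=(d^{-1}a)^*(-\Im d)(d^{-1}a)$, we have $X\in\DD_\lambda$ for $\lambda=\delta/\|a\|^2$. By Lemma \ref{ball}, $g$ is a continuous self-map of $\Hc$. Let $R=(d-T)^{-1}$. Given $c\in\Hc$, write for the moment $\omega=h_X(c)$. Let $\alpha\in A_1^\circ$ and $\beta\in A_2^\circ$ be the letters of $(X,c)$ and $(y,\omega)$, and let $\sigma=d^{-1}a(1+c\alpha)\in A_1$. The first formula in \eqref{basic} gives
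\[
a^*\sigma=\omega+\alpha,\qquad y-g(c)=(1-y\omega)\beta.
\]
Therefore $(d-T)\sigma=a(1+c\alpha)-ay(\omega+\alpha)=a(1-y\omega)-a(y-c)\alpha$, and so
\begin{align}
Ra(1-y\omega)&=\sigma+Ra(y-c)\alpha,\label{half}\\
Ra(y-g(c))&=\bigl(\sigma+Ra(y-c)\alpha\bigr)\beta.\label{step}
\end{align}

Now fix $c_0\in\Hc$ and let $c_n=g^{\circ n}(c_0)$. Denote by $\omega_n,\alpha_n,\beta_n,\sigma_n$ the elements belonging to the step from $c_{n-1}$ to $c_n$. Iterating \eqref{step}, we find
\begin{equation}\label{expansion}
Ra(y-c_n)=\sum_{k=1}^nz_k+Ra(y-c_0)U_n,
\end{equation}
where
\[
U_n=U_n(c_0)=\alpha_1\beta_1\cdots\alpha_n\beta_n,\qquad
z_k=\sigma_{n-k+1}\beta_{n-k+1}\,\alpha_{n-k+2}\beta_{n-k+2}\cdots\alpha_n\beta_n\in\cW_k.
\]
The two terms of $a^*z_n=U_n+\omega_1\beta_1\alpha_2\cdots\beta_n$ have different patterns. Hence
\begin{equation}\label{Uz}
\|U_n\|_\EE\le\|a\|\|z_n\|_\EE,\qquad \EE[z_n^*abU_n]=\EE[U_n^*bU_n]\quad(b\in B).
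\end{equation}

\begin{lemma}\label{decay}
If $r>1$ and $\delta_r>0$, then $\|U_n(c_0)\|_\EE\le r^{1-n}\|a\|^2\|y\|/\delta_r$ for all $c_0\in\Hc$.
\end{lemma}

\begin{proof}
Fix a state $\varphi$ on $B$ and write $(u,v)=\varphi(\EE[u^*v])$. Put $\psi_k=r^kz_k$ and $S=\sum_k(\psi_k,\psi_k)$. By \eqref{expansion},
\[
(d-T)\sum_kz_k+a(y-c_0)U_n=a(y-c_n).
\]
We pair this identity with $\sum_jr^{2j}z_j$. Note that $a(y-c_n)\in\cW_0+\cW_1$, $a(y-\EE[y])U_n\in\cW_{n+1}$ and $a(\EE[y]-c_0)U_n\in\cW_n$. Using \eqref{tri} and \eqref{Uz}, we obtain
\begin{equation}\label{CT}
\sum_k(\psi_k,d\psi_k)-\sum_{|j-k|\le1}r^{j-k}(\psi_j,T\psi_k)+r^{2n}\bigl(U_n,(\EE[y]-c_0)U_n\bigr)=r(\psi_1,ay).
\end{equation}
The imaginary part of the first term is at most $-\delta S$, and that of the third is at most $0$. The second sum has imaginary part $(r-r^{-1})\Im s$, where $s=\sum_k(\psi_{k+1},T\psi_k)$.

To estimate $s$, let $\psi(t)=\sum_ke^{ikt}\psi_k$ for $t\in\mathbb R$. Since $(\psi(t),\psi(t))=S$, the function
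\[
(\psi(t),T\psi(t))=\sum_k(\psi_k,T\psi_k)+2\Re(e^{-it}s)
\]
takes its values in an interval of length $2LS$. Hence $|s|\le LS/2$. The imaginary part of \eqref{CT} now gives $\delta_rS\le r\sqrt S\,\|a\|\|y\|$. Thus $r^n(z_n,z_n)^{1/2}\le\sqrt S\le r\|a\|\|y\|/\delta_r$. We take the supremum over $\varphi$ and apply \eqref{Uz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The data $(-d^*,a,-y)$ satisfy the hypotheses with the same $\delta$ and $L$, and they replace $X$ by $-X^*$. By \eqref{diff}, the orbit of $-c^*$ for these data is $-g^{\circ n}(c)^*$. Let $\check U_n(c)$ be the word $U_n$ of that orbit. Applying the second formula of \eqref{diff} $2n$ times, and then \eqref{nest}, we get
\begin{equation}\label{wronsk}
g^{\circ n}(c)-g^{\circ n}(c')=\EE\bigl[\check U_n(c)^*(c-c')U_n(c')\bigr].
\end{equation}
Lemma \ref{decay}, applied to both words, proves \eqref{rate}. So some power of $g$ is a strict contraction of the complete metric space $\Hc$, and the rest of (1) follows.

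(2) Take $c_0=\Omega$. Then $\alpha,\beta,\sigma$ do not depend on the step, $z_k=\sigma\beta(\alpha\beta)^{k-1}$, and $Z_n=z_1+\dots+z_n$ is a sum of reduced words ending in $A_2^\circ$. Let $R_\Omega=(d-a\Omega a^*)^{-1}\in A_1$. The resolvent identity and \eqref{expansion} give
\[
R-R_\Omega=Ra(y-\Omega)a^*R_\Omega=Z_na^*R_\Omega+Ra(y-\Omega)U_na^*R_\Omega.
\]
Multiply on the two sides by $m,m'\in A_1$ and apply $\EE$. The first term on the right contributes $0$. The contribution of the second tends to $0$, because $\|U_nu\|_\EE\le\|U_n\|_\EE\|u\|$ for $u\in A_1$ by \eqref{nest}. This proves \eqref{sub1}.

Similarly, \eqref{half} and \eqref{expansion} give
\[
a^*Ra(1-y\omega)=\omega+(\alpha+a^*Z_n\alpha)+a^*Ra(y-\Omega)U_n\alpha.
\]
The bracket is a sum of reduced words ending in $A_1^\circ$, and $\|U_n\alpha u\|_\EE\to0$ for $u\in A_2$. Hence $\EE[ma^*Ra(1-y\omega)u]=\EE[m\omega u]$ for $m,u\in A_2$. Take $u=(1-y\omega)^{-1}ym'$. Since $(1-Xy)^{-1}=1+a^*Ray$ and $(1-\omega y)^{-1}=1+\omega(1-y\omega)^{-1}y$, we obtain \eqref{sub2}.

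(3) Keep $c_0=\Omega$. Let $N\ge2$, $\deg Q\le N-1$ and $Q(\zeta)=1$. Then $R-Q(T)R$ is a polynomial in $T$ of degree at most $N-2$. By \eqref{tri}, $(R-Q(T)R)a(y-\Omega)$ lies in $\cW_0+\dots+\cW_{N-1}$, so it is orthogonal to $z_N$. Letting $n\to\infty$ in \eqref{expansion}, we find
\[
\EE[z_N^*z_N]=\EE[z_N^*Ra(y-\Omega)]=\EE[z_N^*Q(T)Ra(y-\Omega)].
\]
With \eqref{Uz} this gives $\|U_N(\Omega)\|_\EE\le C\max_K|Q|$, where $C$ does not depend on $N$ or $Q$. The polynomial $\overline{Q(-\bar t)}$ gives the same bound for $\check U_N(\Omega)$.

For an arbitrary orbit $(c_n)$, \eqref{wronsk} yields
\[
\|c_{n+N}-\Omega\|\le\|\check U_N(c_n)\|_\EE\,\|U_N(\Omega)\|_\EE\,\|c_n-\Omega\|,
\]
and $\check U_N(c_n)\to\check U_N(\Omega)$ as $n\to\infty$, by continuity of the letters. Therefore $\limsup_n\|c_n-\Omega\|^{1/n}\le(C\max_K|Q|)^{2/N}$. It remains to minimize over $Q$ and let $N\to\infty$.
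\end{proof}

We now return to products. For $x\ge0$ let
\[
\mathcal D_x=\{b\in B\colon\Im(bx)\ge\ee x\text{ for some }\ee>0\}.
\]
This set contains $\CC^+\cdot1$ and the interior of $\{b\colon\Im(bx)\ge0\}$, and it equals $\{b\colon\Im(bx)>0\}$ when $x>0$. So it covers the domains of both results of \cite{BSTV} quoted in the Introduction.

\begin{cor}\label{prod}
Let $x\ge0$, $x\ne0$, and $y=y^*$ be free over $B$.
\begin{enumerate}
\item For every $b\in\HH^+(B)$, the iterates of $h_y\circ h_{x^{1/2}bx^{1/2}}$ converge in norm on $\Hc$ to a point $\Omega(b)$. The map $\Omega$ is Fr\'echet holomorphic, and
\[
\EE\bigl[(b^{-1}-x^{1/2}yx^{1/2})^{-1}\bigr]=\EE\bigl[(b^{-1}-x^{1/2}\Omega(b)x^{1/2})^{-1}\bigr].
\]
\item Let $b\in\mathcal D_x$ and $g_b(w)=b\,h_x(h_y(w)b)$. For every $w\in\HH^+(B)$, the iterates $g_b^{\circ n}(w)$ converge geometrically in norm to a fixed point $\omega_2(b)$ which does not depend on $w$. With $\omega_1(b)=h_y(\omega_2(b))b$,
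\[
\eta_{xy}(b)=\eta_y(\omega_2(b)),\qquad \eta_{xy}(b)\,\omega_2(b)=\omega_2(b)\,\eta_x(\omega_1(b)).
\]
The map $\omega_2$ is Fr\'echet holomorphic on $\CC^+\cdot1$ and on the interior of $\mathcal D_x$. Both $\omega_2(b)$ and $b^{-1}\omega_2(b)$ extend holomorphically to a neighbourhood of $0$. If $x>0$, then $\omega_2(b)\in\HH^+(B)$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), take $a=x^{1/2}$ and $d=b^{-1}$. The iterates are holomorphic in $b$, and they converge locally uniformly by \eqref{rate} with $c'=g(c)$.

For (2), put $X=bx$ and $g=h_y\circ h_X$. Since $X^*X\le\|b\|^2\|x\|x$, we have $X\in\DD_\lambda$ for $\lambda=\ee/(\|b\|^2\|x\|)$. For $0<s<1$ the point $X_s=(1-s)X+is/(2\lambda)$ is interior to $\DD_\lambda$. So Theorem \ref{main} applies with $a=1$, $d=X_s^{-1}$, $\delta=\lambda$ and $L=\|y\|$. The bound \eqref{rate} does not depend on $s$. It therefore holds for $g$, and the fixed points for $X_s$ converge to the fixed point $\Omega$ of $g$ as $s\to0$. By Lemma \ref{ball}, \eqref{sub2} passes to the limit as well.

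Now $g_b^{\circ n}(w)=h_X(g^{\circ(n-1)}(h_y(w)))$ converges geometrically to $\omega_2(b):=h_X(\Omega)$. By \eqref{sub2}, $\eta_{xy}(b)=\eta_y(\omega_2(b))=\omega_2(b)\Omega$, while $\eta_x(\Omega b)=\Omega\,\omega_2(b)$. This proves both identities. On the two sets named, $\ee$ can be chosen locally constant, so the convergence is locally uniform and $\omega_2$ is holomorphic.

As observed in \cite{BSTV}, for small $b$ the map $g_b$ contracts a fixed small ball around $0$. Its fixed point there is holomorphic in $b$ and is of the form $b$ times a holomorphic function. Starting the iteration at a point of $\HH^+(B)$ in that ball identifies it with $\omega_2(b)$. Finally, if $\Im X\ge\ee'>0$, then \eqref{basic} gives $\Im\omega_2(b)\ge\ee'\EE[v^*v]\ge\ee'$.
\end{proof}

Freeness over $B$ implies freeness of the matrix amplifications over $M_n(B)$. Thus part (1) gives the fully matricial Cauchy transform of $x^{1/2}yx^{1/2}$, and with it the whole $B$-valued distribution.

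\section{Multiplication of unbounded free random variables}

Now let $\cM$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Let $B\subseteq A_1,A_2$ be unital von Neumann subalgebras, with trace-preserving conditional expectations $\EE,\EE_1,\EE_2$, and let $A_1,A_2$ be free over $B$. We write $\wt\cM\supseteq L^2(\cM)$ for the $*$-algebra of closed densely defined operators affiliated with $\cM$, and similarly for the subalgebras.

We use the following standard facts. An element of $\wt\cM$ is invertible in $\wt\cM$ if and only if it is injective. This is the case if its imaginary part is positive and injective, and if $\Im m\ge1$ then $\|m^{-1}\|\le1$. The algebraic operations are continuous for convergence in measure \cite{Ne}, and so is the square root on positive elements \cite{Ti}. Inversion is continuous on the invertible elements, because the inverses of a sequence with an invertible limit are bounded in measure. On bounded subsets of $\cM$, convergence in measure is convergence in $L^2$. Finally, a sequence $m_n\to0$ in measure has a subsequence along which $\|em_n\|\to0$ for projections $e$ of trace arbitrarily close to $1$.

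\subsection{Analytic transforms of affiliated operators}

If $\cL\subseteq L^2(\cM)$ is a closed right $B$-submodule, put $\wt\cL=\{\xi b\colon\xi\in\cL,\ b\in\wt B\}$. This is a right $\wt B$-module, since any $b,b'\in\wt B$ are bounded left multiples of $(1+b^*b+b'^*b')^{1/2}$. It carries the $\wt B$-valued inner product
\[
\ip{\xi b}{\xi'b'}=b^*\EE[\xi^*\xi']b'.
\]
For $\xi\in\wt\cL$ there are projections $q_n\uparrow1$ in $B$ with $\xi q_n\in\cL$. Cutting by such projections shows that the inner product is well defined and definite. It also shows that if $\ip\xi\xi$ is bounded, then $\xi\in\cL$ and $\|\xi\|_2^2=\tau(\ip\xi\xi)$.

Let $\cK_j$ be the closed span of the reduced words whose last letter is in $A_j^\circ$. Put $\cN_1=L^2(B)\oplus\cK_2$ and $\cN_2=L^2(B)\oplus\cK_1$. By freeness,
\begin{equation}\label{free}
\EE_1[\cK_2]=0,\qquad \cN_jA_j^\circ\subseteq\cK_j,\qquad \EE_j[\xi^*\xi]=\EE[\xi^*\xi]\quad(\xi\in\cN_j).
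\end{equation}

The next observation lets us append an unbounded letter to a vector. Suppose that $\xi\in\wt\cN_j$ and $\ip\xi\xi\le\pi k^2$, where $\pi\ge0$ is a number and $0\le k\in\wt B$. Then $\xi=\xi^\flat k$, where $\xi^\flat=\xi k^{-1}$ (the inverse being taken on the support of $k$) lies in $\cN_j$ and satisfies $\ip{\xi^\flat}{\xi^\flat}\le\pi$. If $\alpha\in\wt A_j$ and $k\alpha\in A_j\wt B$, then by \eqref{free}
\begin{equation}\label{append}
\xi\alpha=\xi^\flat(k\alpha),\qquad \ip{\xi\alpha}{\xi\alpha}\le\pi\ip{k\alpha}{k\alpha}.
\end{equation}

For a nonzero projection $p\in B$, let
\[
\HH_p=\{c\in p\wt Bp\colon\Im c\ge0\text{ and }\Im c\text{ has support }p\}.
\]
Let $c\in\HH_p$ and $X\in p\wt A_jp$ with $\Im X\ge0$. With inverses taken in $p\wt\cM p$, define
\[
k=(\Im c)^{1/2},\qquad \ell=kc^{-1},\qquad S=\ell(X-c^{-1})^{-1}\ell^*.
\]
As $\ell^*\ell=\Im(-c^{-1})$, we have $\Im S^{-1}\ge p$, so $S$ is a contraction. The element $G=\EE[S]$ satisfies $-\Im G\ge\EE[S^*S]$, hence it is invertible in $p\wt Bp$. We set
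\begin{equation}\label{hunb}
h_X(c)=c^{-1}+\ell^*G^{-1}\ell\in p\wt Bp.
\end{equation}
This is the formula $h_X(c)=c^{-1}-\EE[(c^{-1}-X)^{-1}]^{-1}$, with the unbounded factors from $\wt B$ taken out of the expectation. It agrees with Section 2 when $X$ and $c$ are bounded and $\Im c\ge\ee p$ for some $\ee>0$. By the facts recalled above, it is jointly continuous in $(X,c)$ for convergence in measure.

\begin{lemma}\label{letter2}
Suppose that $\Im X=f^*f$ with $f\in\wt A_jp$, and let $\omega=h_X(c)$. There is $\alpha\in p\wt A_jp$ such that, with $v=1+c\alpha$, we have $k\alpha\in A_j^\circ\wt B$, $fv\in A_j\wt B$, and
\[
Xv=\omega+\alpha,\qquad \Im\omega=\ip{k\alpha}{k\alpha}+\ip{fv}{fv}.
\]
\end{lemma}

\begin{proof}
Put $v_0=\ell^{-1}SG^{-1}\ell$ and $\alpha=c^{-1}(v_0-p)$, so that $v=v_0+1-p$. Then $(X-c^{-1})v_0=\ell^*G^{-1}\ell=\omega-c^{-1}$, which says that $Xv=\omega+\alpha$. Also $k\alpha=(S-G)G^{-1}\ell$. With $F=f\ell^{-1}S$ we have $-\Im S=S^*S+F^*F$. So $F$ is bounded, and $fv=FG^{-1}\ell$. Finally,
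\[
-\Im G=G^*G+\EE[(S-G)^*(S-G)]+\EE[F^*F].
\]
Multiplying by $(G^{-1}\ell)^*$ on the left and by $G^{-1}\ell$ on the right, we obtain $\Im\omega+\ell^*\ell=\ell^*\ell+\ip{k\alpha}{k\alpha}+\ip{fv}{fv}$.
\end{proof}

\subsection{The subordination function}

Let $0\ne a\in\wt A_1$ and $y=y^*\in\wt A_2$, and let $p$ be the smallest projection in $B$ with $ap=a$. For instance, $p=1$ if $B=\CC$ or if $a$ is injective. The product $aya^*$ depends only on $pyp$, so \emph{we replace $y$ by $pyp$ from now on}. We call $y$ \emph{nondegenerate} if $yq\notin\wt B$ for every nonzero projection $q\le p$ in $B$. For $B=\CC$ this means that $y$ is not a constant.

\begin{theorem}\label{unb}
Let $a,y,p$ be as above, and let $d\in\wt A_1$ with $\Im d\le-\delta<0$. Put $X=a^*d^{-1}a$ and $g=h_y\circ h_X$. Let $0<\theta<1$. If $y$ is nondegenerate, $\theta=1$ is also allowed.
\begin{enumerate}
\item $h_X$ maps $\HH_p$ into itself. For every $c_0\in\HH_p$, the sequence
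\[
c_{n+1}=(1-\theta)c_n+\theta g(c_n)
\]
stays in $\HH_p$ and converges in measure. Its limit $\Omega\in p\wt Bp$ satisfies $\Im\Omega\ge0$ and depends neither on $c_0$ nor on $\theta$.
\item With the limit taken in $L^2$,
\[
\EE_1\bigl[(d-aya^*)^{-1}\bigr]=(d-a\Omega a^*)^{-1}=\lim_{n\to\infty}(d-ac_na^*)^{-1}.
\]
\item If $y$ is nondegenerate, then $\Omega$ lies in $\HH_p$ and is the only fixed point of $g$ there. Moreover, $h_X(c_n)\to h_X(\Omega)$ in measure.
\item For fixed $p$ and $\delta$, the map $(d,a,y)\mapsto\Omega$ is continuous for convergence in measure. For bounded $d,a,y$, the element $\Omega$ is that of Theorem \ref{main}.
\end{enumerate}
\end{theorem}

Let $\kappa=-\Im d$. Replacing $(d,a)$ by $(\kappa^{-1/2}d\kappa^{-1/2},\kappa^{-1/2}a)$ changes neither $X$ nor $p$, and this operation is continuous in measure. The original resolvents are obtained from the new ones by multiplying on both sides by the bounded element $\kappa^{-1/2}\in A_1$. We may therefore assume in the proof that $\Im d=-1$. Then $R=(d-aya^*)^{-1}$ is a contraction and $\Im R=R^*R$.

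All limits will be taken by means of the next lemma. In it, $(c_n+i)^{-1}$ denotes the inverse in $\wt B$, which is a contraction.

\begin{lemma}\label{closure}
There is at most one $\Omega\in p\wt Bp$ with $Ra(y-\Omega)\in\wt\cK_2$.

Suppose that $(d_n,a_n,y_n)$ are data of the same kind, with resolvents $R_n$, which converge to $(d,a,y)$ in measure. Suppose also that
\begin{equation}\label{approx}
R_na_n(y_n-c_n)=Z_n+\Gamma W_n,
\end{equation}
where $c_n\in p\wt Bp$, $Z_n\in\wt\cK_2$, $\ip{Z_n}{Z_n}\le\Im c_n$, the operator $\Gamma\in\wt\cM$ is fixed, and $W_n(c_n+i)^{-1}$ is a weakly null sequence in $L^2(\cM)$. Then such an $\Omega$ exists, $\Im\Omega\ge0$, $c_n\to\Omega$ in measure, and $\EE_1[R]=(d-a\Omega a^*)^{-1}$. Moreover, $Z=Ra(y-\Omega)$ satisfies $\ip ZZ=\Im\Omega$.
\end{lemma}

\begin{proof}
\emph{Uniqueness.} It suffices to show that
\begin{equation}\label{inj}
b\in p\wt B,\quad Rab\in\wt\cK_2\quad\Longrightarrow\quad b=0.
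\end{equation}
Cutting $b$ on the right by projections of $B$, we may assume that $Rab\in\cK_2$. If $e\in A_1$ is a projection for which $abe$ is bounded, then $\EE_1[R]abe=\EE_1[Rab]e=0$. Hence $\EE_1[R]ab=0$. The element $\EE_1[R]$ is invertible, since its imaginary part $\EE_1[R^*R]$ is injective. So $ab=0$. The left support $q\le p$ of $b$ then satisfies $a(p-q)=a$, and $q=0$ by the minimality of $p$.

\emph{Existence.} Put $P_n=(c_n+i)^{-1}$ and $\xi_n=Z_nP_n$. Then
\begin{equation}\label{energy}
\ip{\xi_n}{\xi_n}+P_n^*P_n\le P_n^*(\Im c_n+1)P_n=-\Im P_n\le1.
\end{equation}
So $(\xi_n)$ is a bounded sequence in $\cK_2$. By \eqref{approx},
\begin{equation}\label{approx2}
R_na_n(y_n+i)P_n-R_na_n=\xi_n+\Gamma W_nP_n.
\end{equation}
Consider any subsequence along which $P_n\to P\in B$ and $\xi_n\to\xi\in\cK_2$ weakly in $L^2$. After passing to a further subsequence, there are projections $e\in\cM$, of trace arbitrarily close to $1$, such that $e\Gamma$, $eRa$ and $eRa(y+i)$ are bounded, while $eR_na_n\to eRa$ and $eR_na_n(y_n+i)\to eRa(y+i)$ in norm. Multiply \eqref{approx2} on the left by $e$ and take weak limits. Since $\tau(1-e)$ is arbitrarily small, we obtain
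\[
Ra(y+i)P-Ra=\xi.
\]
Inequality \eqref{energy} implies $\|\xi_nb\|_2^2+\|P_nb\|_2^2\le-\tau(b^*(\Im P_n)b)$ for all $b\in B$. By weak lower semicontinuity of the norm, $\ip\xi\xi+P^*P\le-\Im P$.

The element $P$ commutes with $p$, and $P(1-p)=-i(1-p)$. So its kernel projection $q$ satisfies $q\le p$, and $Raq=-\xi q\in\cK_2$. By \eqref{inj}, $q=0$. Put $\Omega=P^{-1}-i\in p\wt Bp$ and $Z=\xi P^{-1}\in\wt\cK_2$. Then $Ra(y-\Omega)=Z$ and $\ip ZZ\le\Im\Omega$. By uniqueness, $P$ and $\xi$ do not depend on the subsequence. Hence the full sequences $(P_n)$ and $(\xi_n)$ converge weakly.

\emph{The conditional expectation.} Let $k=(\Im\Omega)^{1/2}$, $R_\Omega=(d-a\Omega a^*)^{-1}$ and $u=ka^*R_\Omega$. Then $\Im R_\Omega=R_\Omega^*R_\Omega+u^*u$, so $u\in A_1$. Write $Z=Z^\flat k$ with $Z^\flat\in\cK_2$. The resolvent identity gives
\[
R=R_\Omega+Za^*R_\Omega=R_\Omega+Z^\flat u,
\]
and $\EE_1[R]=R_\Omega$ by \eqref{free}.

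\emph{Convergence in measure.} By \eqref{free} again,
\[
R_\Omega^*R_\Omega+u^*u=\Im\EE_1[R]=\EE_1[R^*R]=R_\Omega^*R_\Omega+u^*\ip{Z^\flat}{Z^\flat}u.
\]
Thus the positive element $\Delta=\Im\Omega-\ip ZZ\in p\wt Bp$ satisfies $R_\Omega^*a\Delta a^*R_\Omega=0$. It follows that $a\Delta^{1/2}=0$, and $\Delta=0$ by \eqref{inj}. Equivalently, $\ip\xi\xi+P^*P=-\Im P$. Taking traces in \eqref{energy}, we get
\[
\limsup_n\bigl(\|\xi_n\|_2^2+\|P_n\|_2^2\bigr)\le-\tau(\Im P)=\|\xi\|_2^2+\|P\|_2^2.
\]
So the weak convergence of $(\xi_n,P_n)$ is strong. Therefore $c_n=P_n^{-1}-i\to\Omega$ in measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unb}]
\emph{The iteration is well defined.} Let $c\in\HH_p$, $k=(\Im c)^{1/2}$ and $\omega=h_X(c)$. Lemma \ref{letter2}, with $f=d^{-1}a$, gives $\alpha$ and $\sigma=d^{-1}a(1+c\alpha)\in A_1\wt B$ such that
\begin{equation}\label{e1}
\Im\omega=\ip{k\alpha}{k\alpha}+\ip\sigma\sigma.
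\end{equation}
Suppose that $(\Im\omega)q=0$ for a projection $q\le p$ in $B$. Then $\alpha q=0$ and $\sigma q=0$, so $aq=0$ and $q=0$. Thus $\omega\in\HH_p$. Let $k'=(\Im\omega)^{1/2}$. The same lemma for $(y,\omega)$, with $f=0$, gives $\beta$ such that
\begin{equation}\label{e2}
y-g(c)=(1-y\omega)\beta,\qquad \Im g(c)=\ip{k'\beta}{k'\beta}\ge0.
\end{equation}
If $(\Im g(c))q=0$, then $\beta q=0$ and $yq=g(c)q\in\wt B$. So $g(c)\in\HH_p$ when $y$ is nondegenerate. In all allowed cases, the sequence $(c_n)$ stays in $\HH_p$. The identity \eqref{step} is purely algebraic, and it remains valid in $\wt\cM$.

\emph{The expansion.} Let $\alpha,\beta,\sigma$ belong to $c=c_n$; we suppress their dependence on $n$. Put $Z_0=0$, $W_{0,0}=(\Im c_0)^{1/2}$ and $W_{0,j}=0$ for $j\ne0$. Define
\begin{align*}
Z_{n+1}&=(1-\theta)Z_n+\theta(\sigma+Z_n\alpha)\beta,\\
W_{n+1,j}&=(1-\theta)W_{n,j}+\theta W_{n,j-1}\alpha\beta,
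\end{align*}
and $W_n=\sum_{j=0}^nW_{n,j}$. With $\Gamma=Ra(y-c_0)(\Im c_0)^{-1/2}$, induction using \eqref{step} gives
\[
Ra(y-c_n)=Z_n+\Gamma W_n.
\]

We claim that $Z_n\in\wt\cK_2$ and $\ip{Z_n}{Z_n}\le\Im c_n$. Assume this for $n$. By \eqref{free} and \eqref{append}, $Z_n\alpha$ lies in $\wt\cK_1$ and is orthogonal to $\sigma$. So $Y=\sigma+Z_n\alpha\in\wt\cN_2$, and $\ip YY\le\Im\omega$ by \eqref{append} and \eqref{e1}. By \eqref{append} and \eqref{e2}, $Y\beta\in\wt\cK_2$ and $\ip{Y\beta}{Y\beta}\le\Im g(c_n)$. Convexity of $\xi\mapsto\ip\xi\xi$ gives the claim for $n+1$.

Let $\cL_0=L^2(B)$, and for $j\ge1$ let $\cL_j\subseteq\cK_2$ be the closed span of the words of length $2j$ with pattern $(1,2,\dots,1,2)$. We claim that $W_{n,j}\in\wt\cL_j$ and
\begin{equation}\label{binom}
\ip{W_{n,j}}{W_{n,j}}\le\pi_{n,j}\,\Im c_n,\qquad \pi_{n,j}=\binom nj\theta^j(1-\theta)^{n-j}.
\end{equation}
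Assume this for $n$, and put $V=W_{n,j-1}\alpha\beta$. Two applications of \eqref{append} show that $V\in\wt\cL_j$ and $\ip VV\le\pi_{n,j-1}\Im g(c_n)$. Since $\pi_{n+1,j}=(1-\theta)\pi_{n,j}+\theta\pi_{n,j-1}$, convexity gives
\[
\ip{W_{n+1,j}}{W_{n+1,j}}\le\pi_{n+1,j}\Bigl((1-\theta)\frac{\ip{W_{n,j}}{W_{n,j}}}{\pi_{n,j}}+\theta\frac{\ip VV}{\pi_{n,j-1}}\Bigr)\le\pi_{n+1,j}\,\Im c_{n+1}.
\]
Here a term with zero denominator comes from a zero vector and is omitted. This proves \eqref{binom}.

With $P_n=(c_n+i)^{-1}$, it follows that $W_{n,j}P_n\in\cL_j$ and $\|W_{n,j}P_n\|_2^2\le\pi_{n,j}$. The spaces $\cL_j$ are mutually orthogonal, $\sum_j\pi_{n,j}=1$, and $\pi_{n,j}\to0$ as $n\to\infty$ for each $j$. Hence $W_nP_n\to0$ weakly. Lemma \ref{closure}, with constant data, now proves (1) and the first equality in (2). The second equality holds because the resolvents are contractions and converge in measure.

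\emph{Proof of (3).} Let $q\le p$ be a projection in $B$ with $(\Im\Omega)q=0$. Then $Zq=0$, that is, $a(y-\Omega)q=0$. Let $e_1\in A_1$ be the right support of $a$, and let $e_2\in A_2$ be the left support of $(y-\Omega)q$. Then $e_1e_2=0$, and freeness gives $\tau(\EE[e_1]\EE[e_2])=0$. The support of $\EE[e_1]$ is $p$, and $e_2\le p$. So $e_2=0$, which means that $yq=\Omega q\in\wt B$. By nondegeneracy $q=0$, and thus $\Omega\in\HH_p$. Continuity of \eqref{hunb} gives $h_X(c_n)\to h_X(\Omega)$ and $g(\Omega)=\Omega$. Uniqueness follows by starting the iteration at a fixed point.

\emph{Proof of (4).} Let $(d_n,a_n,y_n)\to(d,a,y)$ in measure, and let $\Omega_n$ be the corresponding limits. By what we have proved, \eqref{approx} holds with $c_n=\Omega_n$ and $W_n=0$. So $\Omega_n\to\Omega$ by Lemma \ref{closure}. For bounded data, the fixed point $\Omega'$ of Theorem \ref{main} lies in $pBp$, because $y=pyp$. It satisfies $Ra(y-\Omega')\in\cK_2$ by \eqref{expansion} and Lemma \ref{decay}. Hence $\Omega'=\Omega$ by the uniqueness in Lemma \ref{closure}.
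\end{proof}

For unbounded variables the operator $(1-zxy)^{-1}$ is not a priori integrable. The relation $\eta_{xy}=\eta_y\circ\omega_2$ therefore takes the form of a limit over truncations. We use $x_\nu=x(1+x/\nu)^{-1}$ and $y_\nu=y(1+|y|/\nu)^{-1}$ for $\nu\in\mathbb N$.

\begin{cor}
Let $x\in\wt A_1$, $x\ge0$, $x\ne0$, and $y=y^*\in\wt A_2$. Take $a=x^{1/2}$ in the conventions above, and for $b\in\HH^+(B)$ let $\Omega(b)$ be the limit corresponding to $d=b^{-1}$. Then $b\mapsto(\Omega(b)+i)^{-1}\in B$ is Fr\'echet holomorphic, and
\[
\EE_1\bigl[(b^{-1}-x^{1/2}yx^{1/2})^{-1}\bigr]=(b^{-1}-x^{1/2}\Omega(b)x^{1/2})^{-1}.
\]
Suppose that $y$ is nondegenerate and $z\in\CC^+$. Then the iterates of $g_z=h_{zx}\circ h_y$ converge in measure on $\HH_p$ to $\omega=h_{zx}(\Omega(z))$. Moreover, in measure,
\[
\EE_2\bigl[(1-zx_\nu y_\nu)^{-1}\bigr]\to(1-\omega y)^{-1},\qquad \eta_{x_\nu y_\nu}(z)\to\eta_y(\omega):=\omega h_y(\omega).
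\]
\end{cor}

\begin{proof}
The formula for $\EE_1$ and the convergence of the iterates are contained in Theorem \ref{unb}. The truncations have the same $p$, so their functions $\Omega_\nu$ converge pointwise in measure to $\Omega$. By Corollary \ref{prod}, the maps $(\Omega_\nu+i)^{-1}$ are holomorphic and bounded by $1$. They converge pointwise $\sigma$-weakly. By Vitali's theorem, the limit composed with any normal functional is holomorphic on complex lines. Being bounded, it is Fr\'echet holomorphic.

Let $\omega_\nu=h_{zx_\nu}(\Omega_\nu(z))$. Choose $\ee_\nu\downarrow0$ so that $h_{zx_\nu}(\Omega_\nu(z)+i\ee_\nu p)$ is within $1/\nu$ of $\omega_\nu$ in norm. Continuity of \eqref{hunb} then gives $\omega_\nu\to\omega$ in measure. By \eqref{sub2}, $\EE_2[(1-zx_\nu y_\nu)^{-1}]=(1-\omega_\nu y_\nu)^{-1}$ and $\eta_{x_\nu y_\nu}(z)=\omega_\nu\Omega_\nu(z)$. Since $\omega\in\HH_p$, the element $1-\omega y$ is invertible in $\wt\cM$, and both limits follow.
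\end{proof}

For $B=\CC$, the functions $z\Omega(z)$ and $h_{zx}(\Omega(z))$ satisfy the subordination relations of \cite{AHK}. The choice $a=1$, $d=b^{-1}-x$ in Theorem \ref{unb} gives a convergent iteration for the sum of two arbitrary selfadjoint affiliated operators, free over any $B$.

\section{Implementation and examples}

The spectral distribution of $T=aya^*$ is recovered by Stieltjes inversion from $\EE[(\zeta-T)^{-1}]$ at $\zeta=t-i\delta$, with $\delta$ small. For bounded variables and $\delta\le L$, choose $r$ in \eqref{rate} so that $\delta_r=\delta/2$. Then $\log r=\operatorname{arsinh}(\delta/2L)\ge\delta/3L$, and
\[
\|g^{\circ n}(c)-\Omega\|\le\Bigl(\frac{2\|a\|^2\|y\|}{\delta}\Bigr)^2\exp\Bigl(-\frac{2(n-1)\delta}{3L}\Bigr)\|c-\Omega\|.
\]
Up to a logarithmic factor, $L/\delta$ steps therefore suffice. This holds uniformly in $t$, including at spectral edges and atoms, and independently of the dimension of $B$. One may always take $L=\|a\|^2\|y\|$.

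In the examples below, $a=x^{1/2}$ and $d=\zeta$ with $\Im\zeta<0$.

\subsection{A projection and a symmetry}\label{sharp}

Let $B=\CC$. Let $x$ be a projection of trace $1/2$, and let $y$ be a selfadjoint unitary of trace $0$, free from $x$. Then $h_x(w)=1/(2-w)$ and $h_y(w)=w$, so
\[
g(c)=\frac1{2\zeta-c}.
\]
The fixed point $\Omega$ is the root of $\Omega+\Omega^{-1}=2\zeta$ with $|\Omega|<1$, and
\[
\frac{c_n-\Omega}{c_n-\Omega^{-1}}=\Omega^{2n}\,\frac{c_0-\Omega}{c_0-\Omega^{-1}}.
\]
For $c_0\ne\Omega$, the error is thus exactly of order $|\Omega|^{2n}$.

Here $K\subseteq[-1,1]$, and the Chebyshev polynomials give $\gamma_K(\zeta)\le|\Omega|$. Hence equality holds in Theorem \ref{main}(3), for every $\zeta$. For $\zeta=-i\delta$ we have $|\Omega|^{-1}=\delta+\sqrt{1+\delta^2}$. With $L=1$, this is the supremum of the values of $r$ allowed in \eqref{rate}. No bound $O(r^{-2n})$ holds for a larger $r$.

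\subsection{Unbounded variables and a finite trace}

Convergence in measure in Theorem \ref{unb} cannot be replaced by convergence in norm. Take the direct sum over $j\ge1$ of copies of the preceding example, with trace weights $2^{-j}$ and $B=\ell^\infty(\mathbb N)$, and multiply the $j$th projection by $j$. Then $y$ is nondegenerate, and the $j$th coordinate of $g$ is $c\mapsto1/(2\zeta/j-c)$. As $j\to\infty$, its fixed point tends to $i$, while its $n$th iterate at $2i$ tends to $2i$ or $i/2$. So $\|g^{\circ n}(2i)-\Omega\|\ge1/2$ for all $n$.

In degenerate cases the plain iteration need not be defined. If $B=\CC$, $y=0$ and $\tau(x)=\infty$, its first step gives $c_1=0$. The second step would then require $h_X(0)=\tau(x)/\zeta$.

\subsection{Unbounded variables and a semifinite trace}

Let $\cM$ be the algebra of all bounded operators on $\ell^2(\mathbb Z)$. Let $B$ be the diagonal subalgebra and $\EE$ the expectation onto it, which is faithful and normal and preserves the usual trace. Let $A_1$ and $A_2$ be the block diagonal algebras with blocks $\{2j,2j+1\}$ and $\{2j-1,2j\}$, respectively. A reduced word of length $l$ sends each basis vector to a multiple of a basis vector at distance $l$. So $A_1$ and $A_2$ are free over $B$. On these blocks put
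\[
x=\bigoplus_{j\in\mathbb Z}2^{|j|}\begin{pmatrix}1&1\\1&1\end{pmatrix}\ge0,\qquad y=\bigoplus_{j\in\mathbb Z}\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Here $p=1$, and $y$ is bounded and nondegenerate. The transforms are computed block by block:
\[
h_X(c)(2j)=\frac1{2^{-|j|}\zeta-c(2j+1)},\qquad h_y(\omega)(2j-1)=\omega(2j).
\]
Consequently, the coordinate of $g^{\circ n}(2i)$ at the site $1$ is the image of $2i$ under the M\"obius map with matrix $M_1\cdots M_n$, where
\[
M_j=\begin{pmatrix}0&1\\-1&2^{-j}\zeta\end{pmatrix}=J+O(2^{-j}),\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The products $M_1\cdots M_nJ^{-n}=\prod_{j=1}^nJ^{j-1}M_jJ^{-j}$ converge to a matrix $\Phi$ of determinant $1$. Since $J$ acts as $c\mapsto-1/c$, the even iterates at this site tend to $\Phi(2i)$ and the odd ones to $\Phi(i/2)$. These are distinct points of the Riemann sphere, so the iteration does not converge even coordinatewise. Thus Theorem \ref{unb} fails for semifinite traces, although Theorem \ref{main} needs no trace at all.

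\end{document}
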